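# Almost Optimal Coresets for Clustering in Excluded-Minor Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine, up to a subpolynomial factor, the size of coresets for $k$-Median in edge-weighted graphs that exclude a fixed minor. Every data set in such a graph has an $\epsilon$-coreset of size $(k/\epsilon)^{1+o(1)}$. This matches the $\Omega(k/\epsilon)$ lower bound of Baker et al. [ICML 2020], whereas the best bound in the literature is $\tilde O(k/\epsilon^2)$. The construction replaces independent sampling by discrepancy minimization. Its main ingredient is a bound on the factorization norm of distance functions that holds in the presence of apices, vortices and distant centers.

## 1 Introduction

We study how accurately a small weighted subset can represent a clustering instance in a graph metric. The graphs have arbitrary nonnegative edge lengths and exclude a fixed minor. They include planar graphs and graphs of bounded genus or bounded treewidth.

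**Coresets for $k$-Clustering.** Let $d$ be the shortest-path metric of $G=(V,E)$, and let $X\subseteq V$ have positive weights $w$. The $k$-Median objective of a set $C\subseteq V$ of at most $k$ centers is
$$\mathrm{cost}(X,C)=\sum_{x\in X}w(x)\,d(x,C).$$
An *$\epsilon$-coreset* is a reweighted subset $D\subseteq X$ with $\mathrm{cost}(D,C)\in(1\pm\epsilon)\,\mathrm{cost}(X,C)$ for all such $C$.

**Clustering in Graph Metrics.** Baker et al. [3] constructed coresets of size $\mathrm{poly}(k/\epsilon)\cdot\mathrm{tw}(G)$. They proved a lower bound of $\Omega(k/\epsilon)$ already for stars, and asked about planar and excluded-minor graphs. For a fixed excluded minor, the size was subsequently bounded by $\tilde O(k^2/\epsilon^4)$ [5], by $\tilde O(k/\epsilon^6)$ [9], and by $\tilde O(k/\epsilon^2)$ [7].

The factor $\epsilon^{-2}$ is the natural limit of independent sampling, and it is necessary in general metrics [8]. The remaining question is whether excluding a minor changes this exponent.

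### 1.1 Our Results

We show that it does, for every excluded minor.

**Theorem 1.1 (Coresets in Excluded-Minor Graphs; see Theorem 3.1).** *For every $h$ and $\gamma>0$, every data set in a $K_h$-minor-free graph has an $\epsilon$-coreset for $k$-Median of size $O_{h,\gamma}((k/\epsilon)^{1+\gamma})$.*

Together with the lower bound of [3], this gives the following.

**Corollary 1.2.** *In every proper minor-closed family that contains all stars, the worst-case coreset size is $(k/\epsilon)^{1+o(1)}$ as $k/\epsilon\to\infty$, for $\epsilon<1/3$.*

The improvement over [7] is polynomial whenever $k\le\epsilon^{-O(1)}$. The theorem concerns size, and we make no claim about running time. We leave open whether the subpolynomial factor can be made polylogarithmic.

### 1.2 Technical Contributions

We embed the data points in a Euclidean unit ball so that each cost function, suitably normalized, is a linear functional of norm about $\sqrt k$ (Theorem 3.2). Vector balancing then selects $N$ points with relative error about $k/N$. The embedding has three components.

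**Distant centers.** A center may serve many clusters, and charging it to each of them loses a polynomial factor. We instead separate each cluster from the centers it shares by a few nearly shortest paths. The cluster pays for the length of these paths, which is comparable to its own connection cost.

**Vortices.** A shortest path may enter and leave a vortex many times. We show that such paths pass through hubs, and that each boundary vertex needs only polylogarithmically many candidate hubs.

**Discs.** In a plane disc, a cost function is a minimum of many distance functions. We write it as a sum of small terms, each involving a bounded number of sites. Planarity forces the points where two sites tie to form an approximate chain. A term can therefore be resolved to accuracy $\rho$ with about $1/\rho$ sets from a fixed collection.

### 1.3 Related Work

Discrepancy has been used for kernel coresets [19] and for clustering in low dimension [2, 12]. Its connection with factorization norms is developed in [17]. Tight bounds for Euclidean and doubling metrics appear in [13].

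We borrow several ideas. Grouping points by distance goes back to Chen [6], and distant scales are also separated in [7]. Representing distances by minima over separators is central to [3]. We use Thorup's layering of digraphs [20], path separators in the spirit of [1], and Kirkpatrick's removal of independent sets [14]. The non-crossing property of facial distances (Lemma 3.8) underlies the counting results of [16, 11].

## 2 Preliminaries

Graphs are connected. Fix $h$, and let $n$ be a power of two that bounds the sizes of $G$ and of all auxiliary graphs. A polynomial in $|V|$ suffices. Fix integers $m,m'$ and put
$$r=\lceil n^{1/m}\rceil,\qquad p=\lceil n^{1/m'}\rceil .$$
From now on, $O(\cdot)$ hides constants depending on $h,m,m'$, and $\tilde O(\cdot)$ also hides powers of $\log n$. We write $\alpha\lesssim\beta$ if $\alpha\le r^cp^{c'}\tilde O(\beta)$, where $c$ depends only on $h$, and $c'$ only on $h,m$. Choosing first $m$ and then $m'$ makes the hidden factor $O(n^\gamma)$ for any desired $\gamma>0$.

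**Definition 2.1 (Factorization Norm).** An *embedding* maps each $x\in X$ to a vector $u_x$ in a Euclidean unit ball. For $f:X\to\mathbb R$, let $\|f\|$ be the least length of a vector $v$ with $f(x)=\langle u_x,v\rangle$ for all $x$.

Embeddings never depend on the query $C$, and we call objects independent of the query *fixed*.

Suppose that fixed sets $X_j$ have embeddings and that each point lies in at most $\mu$ of them. Their scaled direct sum satisfies
$$\Big\|\sum_j f_j\Big\|^2\le\mu\sum_j\|f_j\|^2,\tag{1}$$
where $f_j$ is extended by zero outside $X_j$. Thus we may combine $\tilde O(1)$ embeddings freely. Using singletons gives $\|f\|^2\le n\|f\|_\infty^2$, so pointwise errors of $O(1/n)$ are harmless. A fixed bounded function has norm $O(1)$, and we may also multiply by such a function.

**Interval questions.** Given a fixed function $\zeta$ on $X$, sort its values and form dyadic blocks. Every condition "$\zeta(x)$ lies in a given interval" is a disjoint union of $O(\log n)$ blocks, and each point lies in $O(\log n)$ blocks. We answer such a question by specifying the block containing $x$.

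**Lemma 2.2.** *For $O(1)$ fixed functions $\zeta_j$, there is an embedding in which every function $\min_j(\zeta_j+\beta_j)$ with values in $[0,1]$ has norm $\tilde O(1)$.*

*Proof.* Interval questions on the differences $\zeta_j-\zeta_{j'}$ split $X$ into $\tilde O(1)$ sets, each with a single minimizing index $j$. They come from a fixed family covering each point $\tilde O(1)$ times. On such a set, with first point $y$, the function is a constant in $[0,1]$ plus the fixed function $\zeta_j-\zeta_j(y)$, which is bounded by $1$. Apply (1). ∎

**Theorem 2.3 (Gram–Schmidt Walk [4]).** *Given an embedding and $\xi\in[0,1]^X$, there is a random $\chi\in\{0,1\}^X$ such that, for every $f$, the sum $\sum_x(\chi_x-\xi_x)f(x)$ is subgaussian with parameter $O(\|f\|)$.*

**Vortices.** A *vortex* on a sequence $\Omega$ of *society vertices* is a graph with a path decomposition $(B_\omega)_{\omega\in\Omega}$ such that $\omega\in B_\omega$. In a tree decomposition $(V_t)$, the *adhesion sets* are the intersections of adjacent bags. The *torso* at $t$ is $G[V_t]$ with its adhesion sets made into cliques.

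**Theorem 2.4 (Robertson–Seymour, in the form of [10, Theorem 4]).** *A $K_h$-minor-free graph has a rooted tree decomposition with sets $Z_t\subseteq V_t$ of $O_h(1)$ apices such that:*

1. *Each torso minus $Z_t$ is the union of a graph embedded in a surface of genus $O_h(1)$ and $O_h(1)$ disjoint vortices with bags of size $O_h(1)$. Each vortex meets the embedded graph in its society, which lies in order around its own hole.*
2. *For a child $t'$ of $t$, the set $V_t\cap V_{t'}$ is contained in $Z_{t'}$. Its part outside $Z_t$ lies in a vortex bag, or in a vertex, edge or triangular face of the embedded graph at $t$.*

## 3 Coresets for $k$-Median in Excluded-Minor Graphs

**Theorem 3.1 (Coreset).** *For every $h$ and $\gamma>0$, every $k\ge1$ and $0<\epsilon<1$, and every weighted data set in a $K_h$-minor-free graph, there is an $\epsilon$-coreset of size $O_{h,\gamma}((k/\epsilon)^{1+\gamma})$.*

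We deduce it from the following bound, which is proved in Section 3.1.

**Theorem 3.2 (Factorization Norm).** *Let $G$ be $K_h$-minor-free, $A\subseteq V$ and $\rho>0$. Suppose each $x\in X$ is assigned some $a(x)\in A$ within distance $\rho$. There is an embedding of $X$ such that every nonempty $C\subseteq V$ satisfies*
$$\left\|\frac{d(x,C)-d(a(x),C)}{\rho}\right\|^2\lesssim |C|+\sum_{a\in A}\Big(1+\frac{d(a,C)}{\rho}\Big).$$

*Proof of Theorem 3.1.* It suffices to obtain error $O(\epsilon)$.

**Reducing the Instance.** By [5], we may assume that $s=|X|$ is $\mathrm{poly}(k/\epsilon)$. Let $A$ be an optimal center set, with cost $\mathrm{OPT}>0$, the case of zero cost being trivial. Let $a(x)$ be a nearest center to $x$, and discard unused centers. Write $\lambda(C)=\mathrm{cost}(X,C)/\mathrm{OPT}\ge1$.

Put $\delta=\epsilon\,\mathrm{OPT}/s^2$, and consider the balls $B(x,j\delta/w(x))$ for $x\in X$ and $0\le j\le\lceil s^2/\epsilon^2\rceil$. Balls in $G$ have VC-dimension $O_h(1)$ [15], and hence bounded dual VC-dimension. So these balls cut $V$ into $\mathrm{poly}(k/\epsilon)$ classes.

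Choose one representative from each class. The *terminals* are these representatives and $X\cup A$. Any $l$ terminals have a distance-preserving minor on $O(l^4)$ vertices [21], and we work in that minor. We can thus take $n=\mathrm{poly}(k/\epsilon)$ with $n\ge8k/\epsilon$.

Call a set $C$ of at most $k$ terminals *basic* if $\lambda(C)\le2/\epsilon$. Let $W_a$ be the weight assigned to $a$, and put $\rho_a=\mathrm{OPT}/(kW_a)$. By the triangle inequality, every $C$ satisfies
$$\sum_{a\in A}d(a,C)/\rho_a\le2k\lambda(C).\tag{2}$$
In particular, $d(a,C)\le n\rho_a$ for basic $C$.

**Combining the Scales.** Let $\rho(x)$ be the least power of two that is at least $d(x,A)+\rho_{a(x)}$. We claim that, in a suitable embedding, every basic $C$ satisfies
$$\|f_C\|^2\lesssim k\lambda(C),\qquad\text{where } f_C(x)=\frac{d(x,C)-d(a(x),C)}{\rho(x)}.\tag{3}$$

First consider the points with $\rho(x)\le n^2\rho_{a(x)}$. Let $A_\rho$ consist of the centers of those with $\rho(x)=\rho$. Each $a$ belongs to $O(\log n)$ sets $A_\rho$.

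Choose nested nets $C(2\rho)\subseteq C(\rho)\subseteq C$, where the points of $C(\rho)$ are more than $\rho$ apart and cover $C$ with radius $2\rho$. Let $C_\rho$ consist of the points of $C(\rho/n)$ within distance $3n\rho$ of $A_\rho$. Replacing $C$ by $C_\rho$ changes $f_C$ by $O(1/n)$ at scale $\rho$. Moreover,
$$|C_\rho|\le|A_\rho|+|C(\rho/n)\setminus C(8n\rho)|,$$
so $\sum_\rho|C_\rho|=\tilde O(k)$. Theorem 3.2 at each scale, with (1) and (2), proves (3) on these points.

The other points have $d(a(x),C)\le\rho(x)/n$. For them, put $C_\rho=\{c\in C:\rho/n<d(c,A)\le2\rho\}$. At scale $\rho$,
$$f_C(x)=\frac{d(x,A)}{\rho(x)}+\frac{d(x,A\cup C_\rho)-d(x,A)}{\rho}+O(1/n).$$
The first term is fixed and bounded. The second vanishes if $C_\rho$ is empty. Otherwise, join a new vertex $a^*$ to $A$ by edges of length zero, which gives a $K_{h+1}$-minor-free graph. Apply Theorem 3.2 with the single center $a^*$ to the queries $C_\rho\cup\{a^*\}$ and $\{a^*\}$. The second term then has squared norm $\lesssim|C_\rho|$. Again $\sum_\rho|C_\rho|=\tilde O(k)$, which proves (3).

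**Putting It Together.** For a parameter $N$, let
$$\xi_x=\min\{1,\ Nw(x)\rho(x)/\mathrm{OPT}+1/s\},$$
so that $\sum_x\xi_x\le4N+1$. Set $\chi_x=1$ when $\xi_x=1$, and round the other points by Theorem 2.3. The coreset $D$ has weights $w'(x)=\chi_xw(x)/\xi_x$.

For a rounded point, $w(x)/\xi_x=\kappa_x\mathrm{OPT}/(N\rho(x))$ with a fixed $\kappa_x\le1$. Apply the subgaussian bound to the functions $\kappa f_C$, to the constant $1$, and to the functions $\kappa_x\rho_a\mathbf 1[a(x)=a]/\rho(x)$. A union bound over the $n^{O(k)}$ basic sets gives an outcome with $|D|=O(N)+\tilde O(1)$ and
$$\Big|\sum_x(w'-w)(x)\big(d(x,C)-d(a(x),C)\big)\Big|\lesssim\frac kN\,\mathrm{cost}(X,C)\quad\text{for basic }C,\tag{4}$$
$$\Big|\sum_{x:\,a(x)=a}(w'-w)(x)\Big|\lesssim\frac{\mathrm{OPT}}{N\rho_a}\quad\text{for }a\in A.\tag{5}$$
By (2) and (5), every center set $C$ satisfies $|\sum_x(w'-w)(x)\,d(a(x),C)|\lesssim(k/N)\,\mathrm{cost}(X,C)$. Thus some $N\lesssim k/\epsilon$ gives relative error at most $\epsilon$ on basic sets.

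Now let $C$ be any center set in the original graph. If $\lambda(C)>1/\epsilon$, the left side of (4) is at most $\mathrm{cost}(D,A)+\mathrm{OPT}\le3\epsilon\,\mathrm{cost}(X,C)$. Otherwise, replace its centers by their representatives. This changes each $d(x,C)$ by at most $\delta/w(x)$. Since $w'\le sw$, both costs change by at most $\epsilon\,\mathrm{OPT}$, and the new set is basic. ∎

### 3.1 Bounding the Factorization Norm

We prove Theorem 3.2 by reducing it to a single torso.

**Separated Clusters.** Following [18], give each $a\in A$ an independent exponential shift $\delta_a$ of mean $3\rho$. The *cluster* of $a$ consists of the vertices $v$ within distance $O(\rho\log n)$ of $a$ at which $d(v,a)-\delta_a$ is smaller, by more than $\rho$, than the same quantity for every other center.

A cluster contains shortest paths from its vertices to its center, and distinct clusters are more than $\rho$ apart. By memorylessness, the two smallest values at a given vertex differ by more than $3\rho$ with probability at least $1/e$. Hence $O(\log n)$ trials suffice to place every ball $B(a,\rho)$ inside some cluster. We treat one trial at a time.

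Rescale so that clusters have radius at most $1/2$. They are then $1/O(\log n)$ apart. For a cluster $R$ with center $a_R$, put $L_R=d(a_R,C)$ and
$$f(x)=d(x,C)-L_R+d(x,a_R)\in[0,1]\qquad(x\in R).$$
The function in Theorem 3.2 is a fixed multiple, of size $O(\log n)$, of $f(x)-f(a(x))$, plus a fixed bounded function. So it suffices to embed the vertices of the clusters with
$$\|f\|^2\lesssim|C|+\sum_R(1+L_R).\tag{6}$$

**The Tree Decomposition.** Apply Theorem 2.4. The *home* of a vertex is the highest node whose bag contains it. The *heavy* child of a node is one whose subtree is home to the most vertices, and the other children are *light*. Let the *block* $X_t$ consist of the vertices whose home is $t$ or lies in a light child's subtree. Each vertex is in $O(\log n)$ blocks.

Let $C_t$ consist of $C\cap V_t$ and the adhesion sets to children whose subtrees are home to a center, with $Z_t$ removed. Every path from $C$ first meets $V_t$ in $C_t\cup Z_t$. For a cluster $R$, put $\pi=-d(\cdot,a_R)$ and define
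$$F_t(v)=\min\Big\{\pi(v)+1,\ \min_{u\in V_t}\big(d(v,u)+d(u,C)\big)-L_R\Big\},\qquad f_t=F_t-\pi .$$
Then $F_t$ is 1-Lipschitz and $0\le f_t\le1$. Also $f_t=f$ on $R\cap X_t$, except in light subtrees that are home to a center.

**Lemma 3.3 (Torso Lemma).**

1. *For every cluster $R$, the set $R\cap X_t$ has an embedding with $\|f_t\|^2\lesssim1+|C_t|$.*
2. *Let $\mathcal R$ be a fixed family of clusters that lie in $X_t$, meet $V_t$ and avoid $Z_t$. They have embeddings with $\sum_{R\in\mathcal R}\|f_t|_R\|^2\lesssim|C_t|+\sum_{R\in\mathcal R}(1+L_R)$.*

*Proof of (6).* Mark $t$ if $X_t$ contains a center. There are $\tilde O(|C|)$ marked nodes, and their sets $C_t$ have total size $\tilde O(|C|)$.

On each heavy path whose top subtree is home to a center, group the unmarked nonempty blocks into dyadic runs. This uses $\tilde O(|C|)$ runs. Then $f$ is the sum of three kinds of functions:

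- $f$ on each run;
- $f_t$ on each marked block;
- $-f_t$ on each light subtree of a marked $t$ that is home to a center.

All these pieces come from a fixed family covering each vertex $\tilde O(1)$ times. A piece is bounded by at most two adhesion sets. Since clusters are disjoint and connected, all but $O(1)$ of those meeting a piece are contained in it.

On a run or light subtree, the function for one cluster is a minimum of $O(1)$ terms: one for each boundary vertex, and the constant $1$. Lemma 2.2 bounds its norm. The same applies to a cluster in a marked block that misses $V_t$.

In a marked block, use Lemma 3.3(1) for the $O(1)$ clusters meeting $Z_t$ or the adhesion set to the heavy child. Use Lemma 3.3(2) for the remaining clusters. Summing by (1) gives (6). ∎

### 3.2 Proof of the Torso Lemma

Write $F=F_t$ and $f=f_t$.

**A Triangulated Model.** Start with the torso minus $Z_t$, and make its vortex bags cliques. For $x\in X_t$, let $K_x=\{x\}$ if $x\in V_t\setminus Z_t$. If $x$ lies below $t$, let $K_x$ be the corresponding adhesion set minus $Z_t$. In the remaining cases, or if this set is empty, use an arbitrary vertex.

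If $K_x$ is not contained in a vertex, edge or triangular face of the surface, it lies in a vortex bag $B$. In that case, insert a copy $x^*$ of $x$ as a society vertex next to $B$, with clique bag $B\cup\{x^*\}$, and reset $K_x=\{x^*\}$.

Add vertices and edges to obtain a simplicial triangulation $\Gamma$ of the surface with holes. We may assume that there is at least one hole, that each hole is bounded by its society, and that no triangle has two hole edges. Each $K_x$ lies in a triangle $\tau_x$.

Let $\Gamma^+$ be $\Gamma$ together with the vortices. Regard each new vertex as a copy of some vertex of $G$, and give every edge the distance in $G$ between its ends as its length. Then $F$ and $\pi$ are 1-Lipschitz on $\Gamma^+$.

The apices contribute
$$g_0(x)=\min\Big\{1,\ \min_{u\in Z_t}\big(d(x,u)+F(u)-\pi(x)\big)\Big\}\ge f(x).$$
Call a path in $\Gamma^+$ from $c$ to $u\in K_x$ *tight for $x$* if $F(x)=F(c)+\text{length}+d(u,x)$. Suffixes of tight paths are tight.

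If $f(x)<g_0(x)$, a walk attaining $F(x)$ avoids $Z_t$. Its restriction to $V_t$ gives a tight path from $C_t$ with $\text{length}+d(u,x)\le L_R+1$.

**Cutting into Discs.** A *frame* $Y\subseteq\Gamma$ consists of the hole boundaries and some nontrivial paths, called *shields*, that use no hole edges. We require $Y$ to be a union of $\tilde O(1)$ internally disjoint paths. Let $T$ be a spanning forest of $\Gamma$ whose roots are the vertices of $Y$.

Choose a maximal dual forest $T^*$ that crosses no edge of $Y\cup T$. By Euler's formula, it has $\tilde O(1)$ components, and only $\tilde O(1)$ edges of $\Gamma$ belong to none of $Y,T,T^*$. Recursively split each component at a balanced edge. This takes $O(\log n)$ levels, because dual degrees are at most three.

Each resulting subtree forms a disc. It is a face of the graph consisting of $Y$, $T$, the leftover edges, and the $O(\log n)$ edges at which we split. Remove from this graph all edges of $T$ except those on upward paths from the ends of the last two kinds of edges. We have removed only pendant trees, so the face remains a disc.

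Cut this face open to obtain a plane graph $H$ with boundary cycle $\Omega$. The boundary consists of $\tilde O(1)$ *segments*. Each is a subpath of a shield, an upward path in $T$, a single edge, or a *wall*. A wall is a maximal run of hole edges, where we treat the edge joining the ends of a society as a separate single edge.

Obtain $H^+$ by attaching to each wall its own copy of the corresponding vortex bags. Other boundary vertices get singleton bags. The *end vertices* are those in the first or last bag of a wall. A vertex is *inner* if it is neither an end vertex nor on a segment other than a wall.

An inner vertex has all its edges in $H^+$, and occurs in no other disc of the same level. The smallest discs are triangles and have no inner vertices.

**Lemma 3.4 (One Cluster).** *Fix $R$ and a frame whose shields have total length $\ell$. There is an embedding of $R\cap X_t$ with the following property. If every $x$ with $f(x)<g_0(x)$ has a tight path starting on a shield or in a set $S$, then $\|f\|^2\lesssim1+\ell+|S|$.*

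The proof uses two lemmas about a disc. A *base* is an interval of $\Omega$ whose vertices occur only in their own singleton bags. Fix $\tilde O(1)$ disjoint bases and $\tilde O(1)$ further vertices, and call all their vertices *sources*. Put
$$F_H(v)=\min_{s\text{ a source}}\big(F(s)+d_{H^+}(s,v)\big)\ge F(v).$$

**Lemma 3.5 (Vortex Lemma).** *There is a fixed list of $\tilde O(1)$ functions on $\Omega$ for each $\omega\in\Omega$, with the following property. Let $\nu$ be the total variation of $F-\pi$ along the bases, and let $0<\eta\le1$. Then $\Omega$ splits into $\tilde O(1+\nu/\eta)$ intervals, on each of which*
$$F_H-\pi\le\min_j(z_j+\beta_j)\le F_H-\pi+\eta$$
*for some offsets $\beta_j$ and $O_h(1)$ functions $z_j$ that belong to the lists of all its vertices.*

For $x$ with $\tau_x$ in the disc, define its *profile*
$$\phi_x(\omega)=\min_{u\in K_x}\big(d(x,u)+d_H(u,\omega)\big)+\pi(\omega)-\pi(x)\ge0 .$$
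Order $\Omega$ linearly from the start of a segment, and fix a $p$-ary hierarchy of intervals of depth at most $m'$, called *windows*.

A *site* $i$ consists of a window $I_i$, a function $z_i$ from the list of its first vertex, and an offset $\beta_i$ with $z_i+\beta_i\ge0$ on $I_i$. Its value is $g_i(x)=\min_{I_i}(\phi_x+z_i)+\beta_i$.

**Lemma 3.6 (Disc Lemma).** *Any fixed set of points in the disc has an embedding with the following property. Let $S_1\subseteq\dots\subseteq S_m$ be sets of sites with $|S_e|\le Mr^e$, such that each boundary vertex lies in the windows of $O_h(m)$ sites. If*
$$f\le\min\Big\{g_0,\min_{i\in S_e}g_i\Big\}\le f+r^{-e}\qquad(1\le e\le m),$$
*then $\|g_0-f\|^2\lesssim1+M$.*

*Proof of Lemma 3.4.* Give each oriented edge $u\to v$ the cost $\min\{1,d(u,v)+\pi(u)-\pi(v)\}\ge0$. Along an edge, $f$ increases by at most its cost. A tight path has cost at most $1$.

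We use the layering of [20]. Layer $0$ consists of the frame and all vortex vertices. An odd layer consists of the new vertices reachable from earlier layers at cost at most $1$. A later even layer consists of the new vertices that reach earlier layers at cost at most $1$.

These layers exhaust the graph. A path of cost at most $1$ whose lowest layer is $j$ stays within layers $j,j+1,j+2$. Shortest-path forests for the layers combine into a forest $T$ of $\Gamma$ rooted at $Y$. An upward path visits the layers in decreasing order. Within one layer it is a directed path of cost at most $1$, on which $f$ has variation at most $3$.

Assign $x$ to the layer $i$ of a vertex of $K_x$. Its tight paths lie in layers $i-4,\dots,i+4$. Let $S^i$ be the part of $S$ in these layers. If $i>4$ and $S^i$ is empty, then $f=g_0$ on the points of layer $i$.

For every other $i$, take the maximal discs for $Y,T$ that have no inner vertex in $S^i$. There are $\tilde O(1+|S^i|)$ of them. In each, take as sources the end vertices and the parts of non-wall segments in layers $i-4,\dots,i+4$. This choice depends only on the disc and on $i$.

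Trace a tight path backwards from $\tau_x$ until it first reaches a vertex that is not inner. That vertex is a source. Hence
$$f(x)=\min\Big\{g_0(x),\ \min_{\omega\in\Omega}\big(\phi_x(\omega)+F_H(\omega)-\pi(\omega)\big)\Big\}.$$
Apply Lemma 3.5 with $\eta=r^{-1},\dots,r^{-m}$, and split each interval into $O(p)$ windows. Lemma 3.6 then bounds the squared norm of $g_0-f$ on these points by $\lesssim1+\nu$.

Upward paths and single edges contribute $\tilde O(1)$ to $\nu$ per disc. Shields contribute $O(\ell)$ in total, since they lie in layer $0$ and each edge borders at most two chosen discs per layer. Finally, $\sum_i|S^i|\le9|S|$, and $\|g_0\|=\tilde O(1)$ by Lemma 2.2. The result follows from (1). ∎

*Proof of Lemma 3.3.* Part 1 is Lemma 3.4 with $S=C_t$ and no shields.

For part 2, let the *trace* of $R$ consist of $R\cap V_t$ and the copies $x^*$ of its points. It induces a connected subgraph of $\Gamma^+$ of diameter at most $3$, and it meets $K_x$ for every $x\in R$. Thus the tight paths from $C_t$ found above stay within $\Gamma^+$-distance $L_R+2$ of the trace.

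Contract the traces and take a shortest-path tree rooted at a hole vertex. Then expand each trace into a shortest-path tree of itself. The parent edges of the surface vertices outside the holes form a forest $T$ of $\Gamma$.

Traces are $1/O(\log n)$ apart and have bounded diameter. Consequently, an upward path in $T$ whose ends are at $\Gamma^+$-distance $L$ has length $\tilde O(L+1)$.

Build the discs for $T$ and the frame without shields. Call the end vertices and segment endpoints of a disc *special*, and let $\sigma=\tilde O(1)$ bound their number. A disc is *crowded* if it meets more than $2\sigma$ traces. Triangles are not crowded.

Suppose that a trace meets a disc but none of its special vertices. Either all its vertices are inner, or it meets an upward segment away from the segment's ends. In the latter case, the parent edge of the trace's top vertex lies on that segment. So, at a given level, a trace meets at most two discs in this way.

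It follows that the crowded discs of one level have at most $4|\mathcal R|$ incidences with traces. Therefore at least half the traces meet only $O(\log n)$ crowded discs. Such a trace meets only $\tilde O(1)$ maximal uncrowded discs, and these contain all its triangles $\tau_x$.

For such a cluster $R$, let $S_R$ consist of the special vertices of these discs and their inner vertices from $C_t$. A vertex is inner in $O(\log n)$ discs, so
$$\sum_R|S_R|=\tilde O(|C_t|+|\mathcal R|).$$
Round $L_R+2$ up to a power of two, $L$. On each upward segment of these discs, take the minimal subpath containing all its vertices within $\Gamma^+$-distance $L$ of the trace. Use these subpaths as shields, adding one-vertex subpaths to $S_R$ instead.

The shields are upward paths of one forest, so they give a frame. Their total length is $\tilde O(L_R+1)$. Every tight path from $C_t$ found above meets $S_R$ or a shield. Lemma 3.4 now gives $\|f|_R\|^2\lesssim1+L_R+|S_R|$.

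Only $O(\log n)$ frames are needed for $R$, because for $L_R>n$ the bound $\|f\|^2\le n$ suffices. Remove the clusters just treated and repeat the construction. After $O(\log n)$ rounds, all clusters have been treated. ∎

### 3.3 Shortest Paths near a Vortex

We prove Lemma 3.5. Break ties by adding independent positive infinitesimals to the edge lengths. Shortest paths in $H^+$ are then unique, and the paths attaining $F_H$ form a forest with one source in each tree.

A *touch* is a visit to $\Omega$. A *hop* is a path in $H$ between two vertices of $\Omega$, with no other touch. A hop from $\alpha$ to $\omega$, together with $B_\alpha\cup B_\omega$, separates its two sides in $H^+$.

**Lemma 3.7.** *If $\Omega$ is split into three arcs, only $O_h(1)$ disjoint connected subgraphs of $H^+$ can meet all three.*

*Proof.* Discard the subgraphs that meet an end bag of an arc. Each remaining one contains a hop between two different arcs. For a given pair of arcs, these hops are disjoint and therefore nested. Choose the one closest to the third arc. Each other subgraph with such a hop must pass through one of its two end bags to reach the third arc. ∎

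**Direct Paths.** For a base $P$, let
$$U(\omega)=\min_{s\in P}\big(F(s)+d_H(s,\omega)\big),$$
and define $U_0$ likewise with $\pi$ in place of $F$. On $P$ we have $U-U_0=F-\pi$.

Fix a threshold $\theta$. If $(U-U_0)(\omega)>\theta$, the same inequality holds along a path attaining $U_0(\omega)$. If $(U-U_0)(\omega)\le\theta$, that inequality holds along a path attaining $U(\omega)$. Paths of opposite kinds are disjoint. By planarity, $U-U_0$ crosses $\theta$ no more often along $\Omega\setminus P$ than along $P$. Integrating over $\theta$ bounds its variation.

We can therefore split $\Omega$ into $\tilde O(1+\nu/\eta)$ dyadic intervals $J$ on which $U-U_0$ varies by at most $\eta$, for every base. The function
$$z_{P,J}=\min_{\alpha\in J}\big(U_0(\alpha)+d_{H^+}(\alpha,\cdot)\big)-\pi,\tag{7}$$
with offset $\max_J(U-U_0)$, is at least $F_H-\pi$. It is within $\eta$ of $F_H-\pi$ at $v\in J$ if $v\in P$, or if the forest path to $v$ starts in $P$ and next touches $\Omega$ in $J$.

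**Hubs.** Fix $P$ and a dyadic interval $I_0$ disjoint from it. Consider all shortest paths that

- start in $P$ and contain no other source;
- next touch $\Omega$ in $I_0$, and end in $\Omega\setminus I_0$;
- avoid the end bags of $I_0$.

Each first leaves $I_0$ by an *exit hop*. This hop ends in one of the two arcs of $\Omega\setminus(I_0\cup P)$, called its *side*. The *middle* of the path runs from its first touch in $I_0$ to the start of the exit hop. Group the paths by their side and by the smallest dyadic interval $I$ containing the touches of the middle.

*Claim A. In each group, $O_h(1)$ vertices, called hubs, meet all the middles.*

This is clear if $|I|=1$. Otherwise, each middle meets the last bag of the left half of $I$, or contains a hop between the halves. Among all such hops, choose one with leftmost left end $\alpha$, and let $\omega$ be its right end.

Suppose another path has such a hop but avoids $B_\alpha\cup B_\omega$. It then touches $\Omega$ strictly between $\alpha$ and $\omega$. Its start and the end of its exit hop lie outside this interval. So it meets the chosen hop both before and after that touch, contradicting uniqueness of shortest paths. Thus the three bags contain the required hubs.

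*Claim B. Let $Q,Q'$ belong to groups with the same side and with disjoint intervals $I,I'$. They are disjoint from the starts of their middles onward, and they cannot both be forest paths.*

Suppose $I'$ is nearer to the side. The first hop of $Q'$ crosses the exit hop of $Q$ at an interior vertex $y$. Forest paths through $y$ have the same prefix, whereas $Q$ and $Q'$ do not.

If the indicated suffixes met at $z$, the two paths would share their subpath from $y$ to $z$. Along $Q'$, its first touch is in $I'$. Along $Q$, its first touch is an end of the exit hop, which is not in $I'$. This proves the claim.

**The Lists.** For a hub $u$ of a group, consider the paths of the group whose middles contain $u$. Their suffixes from $u$ form a connected subgraph that meets $I_0$. The *range* of $u$ is the smallest subarc of $\Omega\setminus I_0$ containing their ends.

Fix $P$, $I_0$, the side and the level of $I$. By Claim B, subgraphs from different groups are disjoint. If a range contains $v$, its subgraph either contains $v$ or meets $I_0$ and both arcs between $I_0$ and $v$. By Lemma 3.7, $v$ lies in $O_h(1)$ of these ranges.

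For each $P$, there are $O(\log n)$ maximal dyadic intervals $I_0$ disjoint from $P\cup\{v\}$. The list of $v$ consists of the functions (7) with $v\in J$, and the functions $d_{H^+}(u,\cdot)-\pi$ for the following vertices $u$:

- sources outside the bases;
- vertices in the end bags of these intervals $I_0$;
- hubs for these intervals whose range contains $v$.

The list is fixed and has size $\tilde O(1)$. We use the function of $u$ with offset $F_H(u)$. It is then an upper bound on $F_H-\pi$, with equality below $u$ in the forest.

**The Partition.** Fix one of the intervals $J$ chosen above. The intervals $I_0$ relevant to touches outside $J$ are the same for all $v\in J$. By Claim B, the forest paths to $J$ use at most one group for each base, $I_0$, side and level. Cut $J$ at the ends of the ranges of these groups' $\tilde O(1)$ hubs.

Consider a resulting interval $J'$. Collect the sources outside the bases, the vertices in the end bags of the intervals $I_0$, and those hubs whose ranges contain $J'$. Omit base vertices. Cut the forest just above each collected vertex, and join the trees of each base along that base.

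This gives $\tilde O(1)$ disjoint connected subgraphs. On the part of $J'$ in each subgraph, one listed function is accurate to within $\eta$. It is the function of the collected root, or (7) for a base.

Let $b$ be the bound in Lemma 3.7. Split $J'$ greedily, closing an interval as soon as it meets $b+1$ of the subgraphs. No set of $b+1$ subgraphs occurs three times. So there are $\tilde O(1)$ intervals, each needing at most $b+1$ functions. This proves Lemma 3.5. ∎

### 3.4 Complexity of Distance Functions in a Disc

We turn to Lemma 3.6. Write $\phi_x(J)=\min_J\phi_x$. We repeatedly use the following observation. If $g(x)=\min_J(\phi_x+z)$, then $\phi_x-\phi_y$ takes on $J$ a value at most $g(x)-g(y)$ and a value at least $g(x)-g(y)$.

**Lemma 3.8.** *Every set $\{\omega:\phi_x(\omega)-\phi_y(\omega)>c\}$ is a cyclic interval. Consequently, for any reals $c_x$, comparing the numbers $\phi_x(J)-c_x$ on $u$ disjoint windows with $l$ thresholds each gives $O((ul)^3)$ distinct outcomes.*

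*Proof.* Extend $\phi_x-\phi_y$ to all vertices of $H$ by the defining formula. Its value is at least that at $\omega$ along a shortest path from $y$ to $\omega$. It is at most that value along a shortest path from $x$. Since $K_x$ and $K_y$ are cliques, four alternating boundary vertices would give two disjoint crossing paths, which is impossible.

Four comparisons cannot be shattered. Two on the same window are nested, and four on different windows would give an alternation. The Sauer–Shelah lemma finishes the proof. ∎

Our main tool resolves a comparison between one site and a few others. Let $q$ depend only on $h,m$. Let $i$ be a site, and let $\mathcal N$ consist of at most $q$ other sites together with the terms of the minimum defining $g_0$. For $\theta\ge0$, put
$$X_\theta=\{x:g_i(x)+\theta<g_j(x)\text{ for all }j\in\mathcal N\}.$$
Call $x$ *$\delta$-tied* if $|g_i(x)+\theta-g_j(x)|\le\delta$ for some $j\in\mathcal N$.

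**Lemma 3.9 (Partition Lemma).** *There are fixed families $\mathcal A_{e,l}$, for $0\le e\le l\le m$, each covering every point $\lesssim r^{l-e}$ times, with the following property. Suppose each site in $\mathcal N$ has a window that contains $I_i$ or is disjoint from it. Then one can select disjoint subsets of $X_\theta$, with $\lesssim r^e$ of them from each $\mathcal A_{e,l}$, so that:*

1. *every point of a set selected from $\mathcal A_{e,l}$ with $l\ge1$ is $8r^{1-l}$-tied;*
2. *every uncovered point of $X_\theta$ is $8r^{-m}$-tied.*

*Proof of Lemma 3.6.* For a set $S$ of sites, add to $H$ one vertex per site, adjacent to its window. The new vertices form a vortex of width $b=O_h(m)$. So the graph excludes a clique minor whose size depends only on $b$ [22].

Site $i$ has value $\min_{\omega\in I_i}\big(z_i(\omega)+\beta_i+\pi(\omega)+d_H(\omega,v)\big)$ at a vertex $v$ of $H$. Assign $v$ to the site of least value, breaking ties by a fixed order. Together with their site vertices, these cells are connected. Their adjacency graph therefore has bounded average degree.

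If $i$ is not the best site at $x$, then one of its neighbors is better. To see this, follow an optimal path from $i$ to $K_x$. If the path leaves the cell of $i$, the first other cell belongs to a better neighbor. Otherwise, the cells of $i$ and of the best site both meet the clique $K_x$. In particular, the best two sites at $x$ are neighbors.

It follows that deleting $i$ increases $\min\{g_0,\min_Sg_j\}$ by exactly
$$\psi_i=\Big(\min\Big\{g_0,\min_{j\text{ a neighbor of }i}g_j\Big\}-g_i\Big)^+ .$$
These terms have disjoint supports, and their increases add when an independent set is deleted.

Start with $S=S_m$ and put $S_0=\emptyset$. For $e=m,\dots,1$, delete sites outside $S_{e-1}$ until $|S|\le4b|S_{e-1}|$, as follows. At least $|S|/b$ sites have inclusion-minimal windows. While $|S|>4b|S_{e-1}|$, at least $|S|/(2b)$ of them lie outside $S_{e-1}$ and have degree at most some $q=q(h,m)$. Delete an independent set containing a constant fraction of these.

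There are $O(\log n)$ rounds. For each $e$ we delete $O(Mr^e)$ sites, each with $\psi_i\le r^{1-e}$. Hence
$$g_0-f=\sum_i\psi_i+O(r^{-m}),\qquad\sum_i\|\psi_i\|_\infty\lesssim M,$$
and each point lies in $O(\log n)$ supports.

Write $\psi_i=\int_0^\infty\mathbf 1[\psi_i>\theta]\,d\theta$ and apply Lemma 3.9 to each level set. Up to pointwise error $\tilde O(r^{-m})$, we obtain
$$\sum_i\psi_i=\sum_{e,l}\ \sum_{B\in\mathcal A_{e,l}}c_B\mathbf 1_B ,$$
where $c_B$ is the total measure of the pairs $(i,\theta)$ that select $B$ from that family.

For fixed $e,l$, we have $\sum_Bc_B\lesssim Mr^e$. Now consider one point of $B$. It lies in $O(\log n)$ supports. For each of them it is $8r^{1-l}$-tied only for a set of $\theta$ of measure $O(r^{1-l})$. So $c_B\lesssim r^{-l}$, which also holds for $l=0$ because $\psi_i\le1$.

By (1), the squared norm of the $(e,l)$ sum is
$$\lesssim r^{l-e}\sum_Bc_B^2\lesssim r^{l-e}\cdot r^{-l}\cdot Mr^e=M .$$
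The remaining error is harmless because $r^m\ge n$. ∎

### 3.5 Proof of the Partition Lemma

We describe the sets through a conversation between Alice, who holds $x$, and Bob, who holds $i,\mathcal N,\theta$. Both know all the fixed data. Each answer is a statement about $x$ whose meaning depends only on the preceding transcript. A transcript thus determines a *class* of points, and the final classes for one Bob form a partition.

The family $\mathcal A_{e,l}$ consists of the classes that some Bob accepts with label $(e,l)$. We must count both the classes for one Bob and the transcripts consistent with one point.

A site $j$ is *named* once Bob has identified $I_j$ and $z_j$. The transcript then determines the function $g_j-\beta_j$, so Bob may use it in interval questions. The terms of $g_0$ are named from the start. Call a window $J$ *near* $x$ if $\phi_x(J)\le1$.

**Masks.** For each window, fix $O(\log n)$ subsets of its children, called *masks*, such that:

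- any $q+1$ children are avoided by some mask;
- for every $x$, each mask meets every run of $K=O(\log n)$ consecutive members of the sequence of children near $x$.

Independent uniformly random subsets have both properties with positive probability.

**Phase 1.** This phase has stages $e=0,\dots,m$, with accuracy $\rho=r^{-e}$. Initially the root window is *open*. Open windows stay open, and Bob names a site as soon as its window opens. In each stage he processes, from the top down, every open window that properly contains one of his windows.

1. Bob specifies a mask that avoids the children containing his windows. He uses the same mask in every stage.
2. Alice lists the masked children near $x$, which become *pinned*. The first window ever pinned is the *anchor* $J_0$, and we put $c_x=\phi_x(J_0)$. For each pinned child $J'$, Alice announces $\lfloor(\phi_x(J')-c_x)/\rho\rfloor$.
3. Let $y$ be the first point of the current class. Bob specifies each unopened child $J'$ that contains one of his windows. Alice answers *far* if $J'$ is not near $x$. Otherwise she answers *good* if an anchor exists and $|(\phi_x-c_x)-(\phi_y-c_y)|\le\rho$ throughout $J'$. In all other cases she answers *bad*, and $J'$ opens.

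If $i$ is named, Bob next asks whether $g_i(x)\le1$, and rejects if not. If $i$ is named and there is an anchor, Alice then announces $\lfloor(g_i(x)-\beta_i-c_x)/\rho\rfloor$.

Every unnamed site now lies in a far or good child, and we call the site far or good accordingly. Bob rejects any class that misses $X_\theta$, so $i$ is named or good in the surviving classes.

A surviving class is *mixed* if, for some good site $j$ with $I_j\cap I_i=\emptyset$, it contains a point with $g_j\le g_i+\theta$. On such a class, $g_i-c_x$ and $g_j-c_x$ each vary by at most $2\rho$. All its points are therefore $4\rho$-tied. Mixed classes go to the next stage, or are discarded after stage $m$. The other surviving classes go to Phase 2.

**Transcripts for One Point.** In step 3, put $\Delta=(\phi_x-c_x)-(\phi_y-c_y)$. The cyclic interval $\{\Delta>\rho\}$ cannot contain a pinned child, since $x$ and $y$ announced the same value for it. By the property of masks, it meets $O(K)$ near children. The same holds for $\{\Delta<-\rho\}$. If there is no anchor, there are fewer than $K$ near children.

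Thus, given $x$ and the preceding transcript, only $\tilde O(1)$ choices of child receive the answer bad. A choice answered far or good has at most $p$ possibilities, and there are at most $q+1$ such choices per stage. There are $O(1)$ further choices of masks, listed functions and dyadic blocks, each with $\tilde O(1)$ possibilities. Hence $\lesssim1$ Phase 1 transcripts are consistent with $x$.

**Classes for One Bob.** We show that stage $e$ produces $\lesssim r^e$ classes. The children that Bob can mask form a set of $u=O(p)$ disjoint windows. The *shape* of a transcript is everything except its rounded values. By Lemma 3.8, there are $\lesssim1$ shapes.

In stage $0$, each quantity being rounded ranges over an interval of length at most $2$. In a later stage, each varies by at most $2r\rho$ over the preceding mixed class. Indeed, it was either announced before or is a minimum over part of a good child. By Lemma 3.8, each preceding class splits into $\lesssim1$ classes. It therefore suffices to show that there are $\lesssim1/\rho$ mixed classes.

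Fix the shape and a site $j$ witnessing that the class is mixed. Such classes are distinguished by their latest rounded values, since the rounding grids are nested.

Pinned windows are disjoint from $I_j$, because $j$ is unnamed. They are also disjoint from $I_i$, because $I_i$ properly contains none of Bob's windows. They therefore lie in the two arcs between $I_i$ and $I_j$.

For each class $B$, choose $x\in B\cap X_\theta$. For pinned $J$, put
$$v_B(J)=\phi_x(J)-g_i(x)\in[-1,1].$$
Choosing another point of $B$ changes this number by at most $3\rho$. For $x\in B$ and $x'\in B'$, consider
$$\Delta=(\phi_x-g_i(x))-(\phi_{x'}-g_i(x')),\qquad\delta=(g_j-g_i)(x)-(g_j-g_i)(x').$$
Here $|\delta|\le8\rho$. The function $\Delta$ takes a nonpositive value on $I_i$, and values on both sides of $\delta$, in the weak sense, on $I_j$. If $(v_B-v_{B'})(J)>14\rho$, it takes a value above $8\rho$ on $J$. The symmetric statement holds for negative differences.

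Lemma 3.8 now excludes two configurations.

- *Differences above $14\rho$ on both arcs.* The set $\{\Delta>8\rho\}$ would alternate around $\Omega$.
- *A difference above $14\rho$ at $J_1$ and one below $-14\rho$ at $J_2$ on the same arc.* Swapping $B,B'$ if necessary, the order along the arc is $I_i,J_1,J_2,I_j$. Choose $x$ with $g_j>g_i+\theta$ and $x'$ with $g_j\le g_i+\theta$. Then $\delta>0$, and $\{\Delta>0\}$ would alternate.

Negate the coordinates on one arc. Any two of the resulting vectors are then comparable coordinatewise, up to an error of $14\rho$.

Group the vectors by their coordinate sum, in intervals of length $\rho$. There are $O(u/\rho)$ groups. Within a group, each coordinate varies by $O(u\rho)$. So does each announced quantity, since these are given by $v_B(J)-v_B(J_0)$ and $-v_B(J_0)$, up to a constant and an error of $O(\rho)$. By Lemma 3.8, a group contains $u^{O(1)}$ classes, with an absolute exponent. This proves the bound.

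**Phase 2.** Consider a class that leaves Phase 1 at stage $e$. Every good site with a window disjoint from $I_i$ satisfies its inequality throughout the class. A far site has $g_j>1$, so its inequality follows from the comparison with the constant term of $g_0$. What remains are the named terms and the good sites whose windows contain $I_i$.

If $i$ is named, only named terms remain. Bob decides them exactly by $O(1)$ interval questions, and accepts the classes inside $X_\theta$ with label $(e,e)$.

Otherwise, $I_i$ lies in a good child $J$, with reference point $y$. The function $\Delta_x=\phi_x-\phi_y$ has oscillation at most $2r^{-e}$ on $J$. By Lemma 3.8, its total variation there is at most $4r^{-e}$.

For $l=e,\dots,m$, Bob continues a walk down the hierarchy from $J$ toward $I_i$, naming the sites of each window he reaches. At each window, Alice says whether $\Delta_x$ has oscillation at most $2r^{-l}$ on it. He pauses when it does, or when he reaches $I_i$.

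At each depth, at most $2r^{l-e}$ windows in $J$ have larger oscillation. The walk is determined by its last window, which is $J$ or a child of such a window. So $\lesssim r^{l-e}$ walks are consistent with $x$.

If $i$ or a remaining site $j$ is still unnamed, its window lies inside the current one. With $\omega$ the first vertex of the current window,
$$g_j(x)=g_j(y)+\Delta_x(\omega)\pm2r^{-l},$$
and likewise for $i$. Thus each $g_j-g_i-\theta$ has an estimate with error at most $4r^{-l}$. The estimate is a function determined by the transcript plus a constant known to Bob.

Bob compares these estimates with $\pm4r^{-l}$ by interval questions. He accepts with label $(e,l)$ if all exceed $4r^{-l}$, and rejects if one is below $-4r^{-l}$. Otherwise the points are $8r^{-l}$-tied. He then continues with $l+1$, or discards the class if $l=m$.

Phase 2 splits a class into $\tilde O(1)$ parts for one Bob, so he accepts $\lesssim r^e$ classes with label $(e,l)$. Each point is consistent with $\lesssim r^{l-e}$ transcripts having this label. A class accepted with $l\ge1$ was undecided at accuracy $r^{1-l}$, in one of the two phases, so its points are $8r^{1-l}$-tied. Discarded points are $8r^{-m}$-tied. This proves Lemma 3.9, and completes the proofs of Theorems 3.2 and 3.1. ∎

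## References

1. I. Abraham and C. Gavoille. Object location using path separators. PODC, 2006.
2. P. Afshani and C. Schwiegelshohn. Optimal coresets for low-dimensional geometric median. ICML, 2024.
3. D. Baker, V. Braverman, L. Huang, S. H.-C. Jiang, R. Krauthgamer, and X. Wu. Coresets for clustering in graphs of bounded treewidth. ICML, 2020.
4. N. Bansal, D. Dadush, S. Garg, and S. Lovett. The Gram–Schmidt walk: a cure for the Banaszczyk blues. STOC, 2018.
5. V. Braverman, S. H.-C. Jiang, R. Krauthgamer, and X. Wu. Coresets for clustering in excluded-minor graphs and beyond. SODA, 2021.
6. K. Chen. On coresets for $k$-median and $k$-means clustering in metric and Euclidean spaces and their applications. SIAM J. Comput., 2009.
7. V. Cohen-Addad, A. Draganov, M. Russo, D. Saulpic, and C. Schwiegelshohn. A tight VC-dimension analysis of clustering coresets with applications. SODA, 2025.
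8. V. Cohen-Addad, K. G. Larsen, D. Saulpic, and C. Schwiegelshohn. Towards optimal lower bounds for $k$-median and $k$-means coresets. STOC, 2022.
9. V. Cohen-Addad, D. Saulpic, and C. Schwiegelshohn. A new coreset framework for clustering. STOC, 2021.
10. R. Diestel, K. Kawarabayashi, T. Müller, and P. Wollan. On the excluded minor structure theorem for graphs of large treewidth. J. Combin. Theory Ser. B, 2012.
11. V. Fredslund-Hansen, S. Mozes, and O. Weimann. A tight bound for facial distance patterns in planar graphs. arXiv:2608.07187, 2026.
12. L. Huang, R. Huang, Z. Huang, and X. Wu. On coresets for clustering in small dimensional Euclidean spaces. ICML, 2023.
13. J. Hu, L. Huang, J. Li, and B. Xu. Tight coreset bounds for $(k,z)$-clustering in Euclidean and doubling metrics. arXiv:2610.34373, 2026.
14. D. Kirkpatrick. Optimal search in planar subdivisions. SIAM J. Comput., 1983.
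15. H. Le and C. Wulff-Nilsen. VC set systems in minor-free (di)graphs and applications. SODA, 2024.
16. J. Li and M. Parter. Planar diameter via metric compression. STOC, 2019.
17. J. Matoušek, A. Nikolov, and K. Talwar. Factorization norms and hereditary discrepancy. Int. Math. Res. Not., 2020.
18. G. Miller, R. Peng, and S. C. Xu. Parallel graph decompositions using random shifts. SPAA, 2013.
19. J. Phillips and W. M. Tai. Near-optimal coresets of kernel density estimates. Discrete Comput. Geom., 2020.
20. M. Thorup. Compact oracles for reachability and approximate distances in planar digraphs. J. ACM, 2004.
21. R. Krauthgamer, H. Nguyen, and T. Zondiner. Preserving terminal distances using minors. SIAM J. Discrete Math., 2014.
22. G. Joret and D. Wood. Complete graph minors and the graph minor structure theorem. J. Combin. Theory Ser. B, 2013.
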